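\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\hLn}{\hat{\Lambda}_{(n)}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\RR}{\mathrm{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Double $k$-Schur functions as Euler characteristics]
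{$K$-theoretic double $k$-Schur functions as Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikeda, Shimozono, and Yamaguchi identified the torus-equivariant
$K$-homology of the affine Grassmannian of $GL_n$ with a Hopf algebra of
symmetric series, in such a way that the two Schubert bases become the
$K$-theoretic double $k$-Schur functions and their closed versions. We give
a short direct proof. The isomorphism is the Euler characteristic twisted by
a characteristic class of the tautological lattice, and one argument on a
projective line computes both Schubert bases. The Peterson subalgebra, the
thick affine Grassmannian, and the localization theorem are not used. As an
application we recover the description of the ring by a centralizer family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and $k=n-1$. Write $G=GL_n(\C)$, with diagonal torus $T$ and
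upper triangular Borel subgroup $B$. The affine Grassmannian $\Gr$ of $G$ is
the space of $\C[\![t]\!]$-lattices in $\C(\!(t)\!)^n$. Its equivariant
$K$-homology $K=K_*^T(\Gr)$ is a Hopf algebra over the representation ring
$R=R(T)$. Each Schubert variety $X_w$ gives two classes in $K$: the class
$\O_w$ of its structure sheaf, and the class $\cI_w$ of the ideal sheaf of
its boundary.

Products of these classes govern the quantum $K$-theory of the flag variety
\cite{LLMS}, \cite{Kat}, so one wants explicit representatives for them.
Lam, Schilling, and Shimozono \cite{LSS} found symmetric function
representatives in the non-equivariant case, and Ikeda, Shimozono, and
Yamaguchi \cite{ISY} did so in the equivariant case. The purpose of this note
is to prove the main theorem of \cite{ISY} directly from the geometry of
lattices.

\subsection{$K$-theoretic double $k$-Schur functions}\label{SS:statement}
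We have $R=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, where $x_i$ is the class of the
$i$-th coordinate line of $\C^n$. In \cite{ISY} the element $x_i$ is written
$e^{-a_i}$. Put $b_i=1-x_i$, and let $F$ be the fraction field of $R$.

Let $W=\Z^n\rtimes S_n$ be the extended affine Weyl group, with elements
$t_\la u$. It is generated by the simple transpositions $s_1,\dots,s_{n-1}$
and $\tau=t_{\varepsilon_1}s_1\cdots s_{n-1}$. With
$s_0=t_{\varepsilon_1-\varepsilon_n}(1\;n)$ we have
$\tau s_i\tau^{-1}=s_{i+1}$ for $i\in\Z/n\Z$. An expression
$w=s_{i_1}\cdots s_{i_l}\tau^r$ is reduced if $l$ is minimal, and then
$\ell(w)=l$. Let $W^0$ be the set of shortest representatives of $W/S_n$.

The group $W$ acts on $F$ through $S_n$. In the twisted group ring
$F\rtimes W$ put
\[
T_i=\frac{x_i}{x_i-x_{i+1}}(s_i-1),\qquad
D_i=T_i+1=\frac{x_is_i-x_{i+1}}{x_i-x_{i+1}}\qquad(i\in\Z/n\Z).
\]
For a reduced expression as above put $T_w=T_{i_1}\cdots T_{i_l}\tau^r$ and
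$D_w=D_{i_1}\cdots D_{i_l}\tau^r$. The choice of expression does not matter,
and our proof applies to every choice. The \emph{$K$-nil-Hecke ring} $\KK$
is generated by $R$, $\tau^{\pm1}$, and the $T_i$. It contains $W$. Since
$\tau T_i\tau^{-1}=T_{i+1}$, it is already generated by $R$, $\tau^{\pm1}$,
and $D_1$.

For a commutative ring $A$, let $\hL_A$ be the ring of symmetric formal
series in $y=(y_1,y_2,\dots)$ with coefficients in $A$. It has the usual
coproduct $f\mapsto f(y,y')$, antipode $S$, and counit $\epsilon$ (the
constant term). Set
\[
\Omega_i=\Omega(b_i|y)=\prod_{j\ge1}(1-b_iy_j)^{-1},\qquad
\Omega^\la=\Omega_1^{\la_1}\cdots\Omega_n^{\la_n}\quad(\la\in\Z^n).
\]
Then $F\rtimes W$ acts on $\hL_F$ by $(t_\la u)f=\Omega^\la\,u(f)$, where
$u$ acts on coefficients. For $w\in W^0$, the \emph{$K$-theoretic double
$k$-Schur function} and its \emph{closed} version are
\[
g_w^{(k)}(y|b)=T_w(1),\qquad \tilde g_w^{(k)}(y|b)=D_w(1).
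\]
Write $\hLn$ for the $R$-span of the closed functions.

\begin{thm}[{\cite[Theorem 1.1]{ISY}}]\label{T:main}
There is an isomorphism $\Psi\colon K_*^T(\Gr)\to\hLn$ of $\KK$-modules and
of $R$-Hopf algebras such that, for all $w\in W^0$,
\[
\Psi(\O_w)=\tilde g_w^{(k)}(y|b),\qquad \Psi(\cI_w)=g_w^{(k)}(y|b).
\]
\end{thm}

\subsection{The isomorphism as an Euler characteristic}
We define $\Psi$ by a formula that makes sense for every sheaf. Let $\cV$ be
the virtual bundle on $\Gr$ whose fibre at a lattice $L$ is the difference
between $L$ and the standard lattice. The series $\Omega_i$ is the value on
$x_i$ of a multiplicative characteristic class $\Omega$, and we put
\begin{equation}\label{E:intro}
\Psi([\cF])=\chi_T\bigl(\Gr,\ \cF\otimes\Omega(\cV)\bigr).
\end{equation}
Moving a lattice by an element of $W$ changes $\cV$ by a constant, so $\Psi$
is $W$-equivariant. A computation on $\PP^1$ shows that $D_w$ and $T_w$ take
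the class of the base point to $\O_w$ and $\cI_w$. A Vandermonde determinant
then shows that $\Psi$ is injective.

Apart from the Bruhat decomposition and generalities on coherent sheaves,
the proof uses two classical facts: Schubert varieties are normal, and
intersections of their unions are reduced (Theorem~\ref{T:classical}). Each
is used once.

\subsection*{Related work}
The proof in \cite{ISY} passes through the Peterson subalgebra, the
centralizer of $R$ in $\KK$. It extends to reductive groups the isomorphism
of \cite{LSS} between $K$-homology and this subalgebra, which is built on the
theory of Kostant and Kumar \cite{KK}. The algebraic bases are matched with
sheaves by \cite{LLMS}, using Kumar's duality \cite{Ku2} with the $K$-theory
of the thick affine Grassmannian. That duality itself rests on facts of the
same kind as Theorem~\ref{T:classical}. Finally, \cite{ISY} constructs an
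action of $\KK$ on the subalgebra and embeds the latter in $\hL_R$ by a
Jacobian computation. The recent treatment of orthogonal groups \cite{BIS}
also goes through the Peterson subalgebra. We use none of these steps, nor
any structure theory of $\KK$.

Our tools have clear precedents. Computing Schubert classes along a
projective line goes back to Demazure \cite{De}, and we learned the vanishing
argument in Proposition~\ref{P:schubert} from the proof of rationality of
Schubert singularities in \cite{Br}. The recursions in that proposition are
not new; see \cite{KK}, \cite{Kat}, and, for left operators on finite flag
varieties, \cite{MNS}. Relating loop groups to symmetric functions through
the infinite Grassmannian goes back to Bott \cite{Bo}, and was carried out in
equivariant homology by Lam and Shimozono \cite{LS}. The series $\Omega_i$
and the action on $\hL_F$ are taken from \cite{ISY}. What we add is the
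formula \eqref{E:intro}, which we have not found in the literature, and the
resulting short route to Theorem~\ref{T:main}.

\subsection*{Organization}
Section~\ref{S:geometry} computes the Schubert classes.
Section~\ref{S:euler} constructs $\Psi$ and completes the proof of
Theorem~\ref{T:main}. Section~\ref{S:cent} is an application to the
centralizer family.

\section{Schubert classes and Demazure operators}\label{S:geometry}

In \S\ref{SS:lattices} and \S\ref{SS:K} we fix conventions and list the
facts that we quote. In \S\ref{SS:line} we interpret $D_1$ as a direct image,
and in \S\ref{SS:recursion} we apply this to the Schubert classes.

\subsection{Lattices and Schubert varieties}\label{SS:lattices}
Extend the standard basis $\be_1,\dots,\be_n$ of $\C^n$ by the rule
$\be_{j+n}=t^{-1}\be_j$. We realize $W$ inside $GL_n(\C(\!(t)\!))$ by
$u\be_i=\be_{u(i)}$ and $t_\la\be_i=t^{-\la_i}\be_i$ for $1\le i\le n$. Then
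$\tau\be_j=\be_{j+1}$ for all $j\in\Z$. Let $L_0=\C[\![t]\!]^n$ and
$L_\la=t_\la L_0$. The Iwahori subgroup $I$ is the common stabilizer of the
lattices $\tau^rL_0$. It is normalized by $\tau$, and $I\cap G=B$.

The space $\Gr$ is the disjoint union of the cells $C_w=IwL_0$, $w\in W^0$.
As a $T$-variety, $C_w$ is a linear representation of dimension $\ell(w)$.
Its closure is $X_w$, and $\partial X_w=X_w\setminus C_w$. Closed subsets
always carry the reduced structure. Note that $\tau C_w=C_{\tau w}$. The
components of $\Gr$ are the translates by powers of $\tau$ of the affine
Grassmannian of $SL_n$, so the classical theory applies to them.

\begin{thm}\label{T:classical}
\leavevmode
\begin{enumerate}
\item Every $X_w$ is normal.
\item The scheme-theoretic intersection of two finite unions of Schubert
varieties is reduced.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Theorem 8.2.2]{Ku1}; see also \cite{Ma}, \cite{Fa}.
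Part (2) is the standard consequence \cite[\S\S1.2, 1.6]{BK} of the fact that,
in positive characteristic, an affine Schubert variety is Frobenius split
compatibly with all its Schubert subvarieties; see \cite{Ma}, \cite{Fa}, or
the proof of \cite[Proposition 5.3]{KS}. It passes from the affine flag
variety to $\Gr$ along the smooth projection between them.

\subsection{Equivariant $K$-homology}\label{SS:K}
The group $K$ is the Grothendieck group of $T$-equivariant coherent sheaves
supported on finite unions of Schubert varieties. It is spanned over $R$ by
the $\O_w$. This follows by removing one open cell at a time, because the
equivariant $K$-group of a linear representation is generated by its
structure sheaf \cite[Chapter 5]{CG}.

Let $\delta_\la\in K$ be the class of the point $L_\la$. Since $W$ normalizes
$T$, it acts on $K$ by direct image, and
\[
w(r\xi)=w(r)\,w(\xi),\qquad (t_\mu u)\,\delta_\la=\delta_{\mu+u\la}
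\qquad(r\in R,\ \xi\in K).
\]
Hence $F\rtimes W$ acts on $K_F=F\otimes_RK$. This is the action denoted $*$
in \cite{ISY}. The $\KK$-module structure in Theorem~\ref{T:main} is its
restriction, and we shall see that $K$ is a $\KK$-stable subgroup of $K_F$.

The Hopf structure of $K$ comes from the model of $\Gr$ as the group of based
loops in $U(n)$ \cite[\S5]{LSS}. We need only that its structure maps are
$R$-linear and that
\begin{equation}\label{E:hopf}
\delta_\la\delta_\mu=\delta_{\la+\mu},\qquad
\Delta\delta_\la=\delta_\la\otimes\delta_\la,\qquad
S\delta_\la=\delta_{-\la},\qquad \epsilon(\delta_\la)=1.
\end{equation}
These formulas say that the points $L_\la$ form a subgroup $\Z^n$ of the loop
group. One may also take \eqref{E:hopf} as the definition; see
Remark~\ref{R:exists}.

\subsection{The operator $D_1$ as a direct image}\label{SS:line}
Let $P=B\cup Bs_1B\subset G$. Identify $P/B$ with the space $\PP^1$ of lines
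in $\C\be_1\oplus\C\be_2$, and write $0=\C\be_1$ and $\infty=\C\be_2$. Let
$X\subset\Gr$ be a $P$-stable projective subvariety, and let
$\pi\colon\PP^1\times X\to X$ be the projection.

The map $(p,L)\mapsto(pB,pL)$ identifies $P\times^BX$ with $\PP^1\times X$.
So a $B$-equivariant coherent sheaf $\cF$ on $X$ induces a $P$-equivariant
sheaf $\tilde\cF$ on $\PP^1\times X$, and this operation is exact. The sheaf
$\tilde\cF$ is flat over $\PP^1$, with fibres $\cF$ over $0$ and $s_{1*}\cF$
over $\infty$. If $\cF$ is $P$-equivariant, then $\tilde\cF=\pi^*\cF$. We
have $\RR^j\pi_*=0$ for $j\ge2$, and we write $\pi_!$ for the class
$[\pi_*]-[\RR^1\pi_*]$.

\begin{lem}\label{L:line}
In $K_F$ we have $D_1[\cF]=\pi_!\tilde\cF$.
\end{lem}

\begin{proof}
The coordinate projections $\O(-1)\to\O\otimes\C\be_2$ and
$\O(-1)\to\O\otimes\C\be_1$ on $\PP^1$ are $T$-equivariant. The first has a
simple zero at $0$, and the second has a simple zero at $\infty$. By flatness
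they remain injective after tensoring with $\tilde\cF$. Applying $\pi_!$ to
the two resulting exact sequences gives
\[
x_2\bigl(\pi_!\tilde\cF-[\cF]\bigr)=\pi_!\bigl(\tilde\cF(-1)\bigr)
=x_1\bigl(\pi_!\tilde\cF-s_1[\cF]\bigr).
\]
Hence $(x_1-x_2)\,\pi_!\tilde\cF=(x_1s_1-x_2)[\cF]$.
\end{proof}

\subsection{The two Schubert bases}\label{SS:recursion}

\begin{prop}\label{P:schubert}
For $w\in W^0$ we have $\O_w=D_w\delta_0$ and $\cI_w=T_w\delta_0$ in $K_F$.
\end{prop}

\begin{proof}
If $w=\tau^r$, then $X_w$ is the point $\tau^rL_0$ and the claim is clear.
Otherwise the first letter of a reduced expression gives $w=s_iv$ with
$v\in W^0$ and $\ell(v)=\ell(w)-1$. By induction it suffices to prove
\[
D_i\O_v=\O_w,\qquad T_i\cI_v=\cI_w.
\]
After multiplying $v$ and $w$ on the left by $\tau^{1-i}$, we may assume that
$i=1$.

By the Bruhat decomposition, $PI=I\cup Is_1I$ is a group and
$Is_1I\,C_v=C_w$. So $PC_v=C_v\sqcup C_w$ is a $PI$-orbit. It is open in its
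closure $PX_v=X_w$, and it meets $X_v$ exactly in $C_v$. Take $X=X_w$ in
\S\ref{SS:line}, and let $Z=P\times^BX_v\subset\PP^1\times X_w$. Since
$pC_v\cap C_v=\emptyset$ for $p\in P\setminus B$, the surjection
$\pi\colon Z\to X_w$ is bijective over $PC_v$. It is therefore birational,
and Theorem~\ref{T:classical}(1) gives $\pi_*\O_Z=\O_{X_w}$.

Let $Y\subset X_w$ be a $P$-stable closed subset, let $\cJ\subset\O_{X_w}$ be
its ideal sheaf, and let $\cF$ be the image of $\cJ$ in $\O_{X_v}$. We claim
that
\begin{equation}\label{E:key}
D_1[\cF]=[\cJ].
\end{equation}
The sheaf $\tilde\cF$ is the image of $\pi^*\cJ$ in $\O_Z$. Since
$\RR^1\pi_*\pi^*\cJ=\cJ\otimes H^1(\PP^1,\O)=0$ and $\RR^2\pi_*=0$, we get
$\RR^1\pi_*\tilde\cF=0$. Next, $\pi_*\tilde\cF$ is an ideal of
$\pi_*\O_Z=\O_{X_w}$ containing $\cJ$. Its sections vanish at all points of
$Z$ above $Y$, so they vanish on $Y$. Thus $\pi_*\tilde\cF=\cJ$, and
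\eqref{E:key} follows from Lemma~\ref{L:line}.

For $Y=\emptyset$, equation \eqref{E:key} reads $D_1\O_v=\O_w$.

Now take $Y=X_w\setminus(C_v\sqcup C_w)$, a union of Schubert varieties. As
sets,
\[
Y\cap X_v=\partial X_v,\qquad Y\cup X_v=\partial X_w.
\]
By the first equality and Theorem~\ref{T:classical}(2), $[\cF]=\cI_v$. By the
second, the kernel of $\cJ\to\cF$ has class $\cI_w$. So \eqref{E:key} reads
$D_1\cI_v=\cI_v+\cI_w$, that is, $T_1\cI_v=\cI_w$.
\end{proof}

\section{Euler characteristics with values in symmetric functions}
\label{S:euler}

We construct $\Psi$ in \S\ref{SS:Psi}, prove the required linear independence
in \S\ref{SS:indep}, and deduce Theorem~\ref{T:main} in \S\ref{SS:proof}.

\subsection{Definition of $\Psi$}\label{SS:Psi}
Let $X\subset\Gr$ be a $T$-stable projective subvariety. For a
$T$-equivariant vector bundle $E$ of rank $r$ on $X$, put
\[
c_z(E)=\sum_{p=0}^r(1-z)^{r-p}z^p\,\bigl[\textstyle\bigwedge^pE\bigr],
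\qquad\displaystyle \Omega(E)=\prod_{j\ge1}c_{y_j}(E)^{-1}.
\]
The polynomial $c_z(E)$ has constant term $1$, so $\Omega(E)$ is a symmetric
series with coefficients in the Grothendieck ring of equivariant vector
bundles on $X$. It is multiplicative in short exact sequences, because
$\sum_pz^p[\bigwedge^pE]$ is. Hence $\Omega$ is defined on virtual bundles.
Since $c_z(x_i)=1-b_iz$, we have $\Omega(\sum_i\la_ix_i)=\Omega^\la$.

Choose a $T$-stable lattice $L'$ contained in $L_0$ and in every $L\in X$.
Let $\cL/L'$ be the vector bundle on $X$ with fibre $L/L'$ at $L$, and put
\[
\cV=[\cL/L']-[L_0/L'].
\]
Shrinking $L'$ adds the same constant to both terms, so $\cV$ does not depend
on $L'$. Its fibre at $L_\la$ is $\sum_i\la_ix_i$.

\begin{defn}
For a class $\xi\in K$ supported on $X$, let
$\Psi(\xi)=\chi_T(X,\,\xi\cdot\Omega(\cV))\in\hL_R$. Here the equivariant
Euler characteristic $\chi_T$ is applied to each coefficient.
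\end{defn}

By the projection formula, enlarging $X$ does not change $\Psi(\xi)$. So
$\Psi$ is a well-defined $R$-linear map on $K$, and
\begin{equation}\label{E:points}
\Psi(\delta_\la)=\Omega^\la.
\end{equation}

\begin{lem}\label{L:equiv}
We have $\Psi(w\xi)=w\Psi(\xi)$ for $w\in W$ and $\xi\in K$.
\end{lem}

\begin{proof}
Write $w=t_\la u$. The isomorphism $w\colon X\to wX$ acts on characters of
$T$ by $u$. It carries $\cL/L'$ to $\cL/wL'$ and $L_0/L'$ to $L_\la/wL'$, so
it carries $\cV$ to $\cV-\sum_i\la_ix_i$. Therefore
\[
u\Psi(\xi)=\chi_T\bigl(wX,\ w\xi\cdot\Omega(\cV)\,\Omega^{-\la}\bigr)
=\Omega^{-\la}\,\Psi(w\xi).\qedhere
\]
\end{proof}

\subsection{Linear independence}\label{SS:indep}

\begin{lem}\label{L:indep}
The series $\Omega^\la$ $(\la\in\Z^n)$ are linearly independent over $F$. The
series $D_w(1)$ $(w\in W^0)$ lie in their $F$-span and are also linearly
independent over $F$.
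\end{lem}

\begin{proof}
The coefficient of $y_1y_2\cdots y_r$ in $\Omega^\la$ is
$(\sum_i\la_ib_i)^r$. The elements $\sum_i\la_ib_i$ are distinct for distinct
$\la$, so the first claim follows from the Vandermonde determinant.

The series $(t_\la u)(1)=\Omega^\la$ depends only on the coset $t_\la S_n$.
So the first claim says that the $v(1)$, $v\in W^0$, are independent.
Expanding the product that defines $D_w$ gives a nonzero multiple of $w$ plus
an $F$-combination of shorter elements. Hence $D_w(1)$ is a nonzero multiple
of $w(1)$ plus a combination of the $v(1)$ with $v\in W^0$ and
$\ell(v)<\ell(w)$. The second claim follows by triangularity.
\end{proof}

\subsection{Proof of the main theorem}\label{SS:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{Schubert classes.} By Lemma~\ref{L:equiv}, $\Psi$ extends to an
$(F\rtimes W)$-linear map $K_F\to\hL_F$, and $\Psi(\delta_0)=1$.
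Proposition~\ref{P:schubert} now gives
\[
\Psi(\O_w)=D_w(1),\qquad \Psi(\cI_w)=T_w(1).
\]
The $\O_w$ span $K$, and their images are independent by
Lemma~\ref{L:indep}. So $\Psi\colon K\to\hLn$ is an isomorphism of free
$R$-modules. In particular $K\subset K_F$.

\emph{The action of $\KK$.} The group $K$ is generated by the twists of the
sheaves $\O_{X_w}$ by characters. These are $B$-equivariant sheaves on the
$P$-stable varieties $PX_w$, so $D_1K\subset K$ by Lemma~\ref{L:line}. As $K$
is also stable under $R$ and $\tau^{\pm1}$, it is a $\KK$-submodule of $K_F$.
Thus $\hLn=\KK\cdot1$, and $\Psi$ is an isomorphism of $\KK$-modules.

\emph{The Hopf structure.} The products
$\tilde g^{(k)}_v(y|b)\,\tilde g^{(k)}_w(y'|b)$ are linearly independent, so
$\hLn\otimes_R\hLn$ embeds in the ring of series in $y,y'$. We must check
\begin{gather*}
\Psi(\xi\eta)=\Psi(\xi)\Psi(\eta),\qquad
(\Psi\otimes\Psi)(\Delta\xi)=\Psi(\xi)(y,y'),\\
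\Psi(S\xi)=S\Psi(\xi),\qquad \epsilon(\xi)=\epsilon(\Psi(\xi)).
\end{gather*}
When $\xi$ and $\eta$ are point classes, these follow from \eqref{E:hopf} and
\eqref{E:points}, because $\Omega^\la(y,y')=\Omega^\la(y)\Omega^\la(y')$,
$S\Omega^\la=\Omega^{-\la}$, and $\epsilon(\Omega^\la)=1$. By
Proposition~\ref{P:schubert}, the $\delta_\la$ span $K_F$ over $F$. The four
identities are $R$-linear in each argument and take values in torsion-free
modules, so they hold for all $\xi,\eta\in K$.
\end{proof}

\begin{ex}
Let $w=s_1\tau$. Then $X_w$ is the space of lines in
$\C\be_{n+1}\oplus\C\be_{n+2}$, and $\cV$ restricts to $\O(-1)$. The boundary
is the point $0$, whose ideal sheaf has class $x_2^{-1}[\O(-1)]$. The
character formula on $\PP^1$ gives
\[
\Psi(\O_w)=\frac{x_1\Omega_2-x_2\Omega_1}{x_1-x_2},\qquad
\Psi(\cI_w)=x_1\,\frac{\Omega_2-\Omega_1}{x_1-x_2}.
\]
These are $D_1(\Omega_1)$ and $T_1(\Omega_1)$, as they should be.
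\end{ex}

\section{The centralizer family}\label{S:cent}

In this section we recover the Ginzburg--Peterson type description of $\hLn$
given in \cite[Theorem 1.2]{ISY}. Let $N$ be the $n\times n$ matrix with
diagonal entries $b_1,\dots,b_n$, with $1$ in the positions $(i,i+1)$, and
with $0$ elsewhere. The matrix used in \cite{ISY} is $1-N$. Let $\cZ$ be the
group scheme over $R$ of invertible matrices $z=(z_{ij})$ that commute with
$N$. The matrix $\prod_j(1-y_jN)^{-1}$ is a point of $\cZ$ with values in
$\hL_R$, so it defines a homomorphism $\beta\colon\O(\cZ)\to\hL_R$. Put
$\omega=s_1\cdots s_{n-1}$ and $\rho_l=s_{l-1}\cdots s_1s_0$.

\begin{thm}\label{T:cent}
The map $\beta$ is an isomorphism of $R$-Hopf algebras onto $\hLn$. We have
$\beta(z_{ii})=\Omega_i$ and, for $i<j$,
\[
\beta(z_{ij})=(x_i\cdots x_{j-1})^{-1}\,\Omega_i\;
g^{(k)}_{\rho_{j-i}}(y|\omega^i(b)).
\]
\end{thm}

\begin{proof}
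The vectors $N^r\be_n$ $(0\le r<n)$ form a basis of $R^n$. Hence a matrix
commuting with $N$ has a unique expression $z=\sum_{r<n}q_rN^r$, the $q_r$
are $R$-combinations of the entries $z_{in}$, and
$\O(\cZ)=R[q_0,\dots,q_{n-1}][(\det z)^{-1}]$. Since $z_{ii}=\sum_rq_rb_i^r$,
this ring embeds in
$F\otimes_R\O(\cZ)=F[z_{11}^{\pm1},\dots,z_{nn}^{\pm1}]$. Clearly
$\beta(z_{ii})=\Omega_i$, so $\beta$ is injective by Lemma~\ref{L:indep}. It
respects the coproduct, antipode, and counit, as one checks on the $z_{ii}$.

The equation $Nz=zN$ says that $(b_i-b_j)z_{ij}=z_{i,j-1}-z_{i+1,j}$ for
$i<j$. So $\beta(z_{ij})$ is the Newton divided difference of
$\Omega(\,\cdot\,|y)$ at $b_i,\dots,b_j$. Since
$T_m=x_m(b_m-b_{m+1})^{-1}(1-s_m)$, this means that
\begin{equation}\label{E:entries}
x_i\cdots x_{j-1}\,\beta(z_{ij})=T_{j-1}\cdots T_i(\Omega_i)\in\KK\cdot1.
\end{equation}
Apply the identity $\tau^iT_{\rho_{j-i}}=T_{j-1}\cdots T_i\tau^i$ to $1$, and
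cancel the factor $\Omega_1\cdots\Omega_{i-1}$, which is fixed by
$s_i,\dots,s_{j-1}$. Together with \eqref{E:entries}, this gives the stated
formula.

It remains to show that the image $M$ of $\beta$ is $\KK\cdot1=\hLn$. The
$R$-algebra $M$ is generated by the $\beta(q_r)$ and
$(\Omega_1\cdots\Omega_n)^{-1}=\tau^{-n}(1)$. These generators are
$S_n$-invariant, by the Cayley--Hamilton theorem, so multiplication by them
commutes with $\KK$. They lie in $\KK\cdot1$ by \eqref{E:entries}, so they
preserve $\KK\cdot1$. Hence $M\subset\KK\cdot1$. Conversely, their invariance
shows that $M$ is stable under $S_n$ and $D_1$. As $M$ contains the
$\Omega_i^{\pm1}$, it is also stable under $\tau^{\pm1}$. Hence
$\KK\cdot1\subset M$.
\end{proof}

\begin{rem}\label{R:exists}
This proof uses only the first two steps of \S\ref{SS:proof}, which do not
involve the Hopf structure of $K$. It therefore shows algebraically that
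$\hLn$ is a Hopf algebra. Transporting by $\Psi$, we see that $K$ has a Hopf
structure satisfying \eqref{E:hopf}, and there is only one because the
$\delta_\la$ span $K_F$. So the loop group is needed only to interpret this
structure.
\end{rem}

\end{document}
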